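# Random Links and the Data Rate Theorem: Exact Conditions for Vector Plants over Markov Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The paper determines when a linear plant can be stabilized in mean square over a network of digital links whose rates follow a Markov chain. We show that: 1) stabilization is possible if and only if, for every cut and every $k$, the $k$ largest growth rates hidden from the controller's side sum to less than the effective capacity of the cut at exponent $2/k$; and 2) for a single link, the necessary conditions of Minero, Franceschetti, Dey and Nair are therefore sufficient in every dimension. The results hold for one sensor with unbounded noise and for any number of sensors with bounded noise. They extend to all moments of order at least two. To prove them, we follow tokens of information as they travel through the network. A complete collection of tokens resets the estimation error, and the age of the last reset is controlled by a scalar order-preserving recursion driven by the Markov chain.

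## I. Introduction

### A. Background and Motivation

This paper solves the data rate problem for vector plants over links with random rates. Over one link of constant rate, a linear plant can be stabilized exactly when the rate exceeds the sum of the logarithms of the moduli of its unstable eigenvalues [2], [3]. When the rate fluctuates, its mean no longer decides mean-square stability, because the state grows exponentially during a rare run of poor slots. For scalar plants the exact condition is known, both for independent rates [4], [5] and for Markov rates [6], [7].

The vector case has resisted. Minero, Franceschetti, Dey and Nair [5] proved a family of necessary conditions. They also proved a sufficient condition, by dividing the bits of each slot among the modes in proportions that depend on the current rate. The two do not match, and the gap persists for Markov rates [7]. Sahai and Mitter [8] reduce the question to an anytime rate region, without determining that region in general. The closest result we know is that of Xu, Mo, Xie and Xiao [9], who close the corresponding gap on a Gaussian fading channel for plants of dimension two. For networks, exact conditions are known when the links erase packets of unlimited size [10], and when the rates are deterministic and the sensors satisfy structural assumptions [11], [12]. To our knowledge, both the single-link problem in general dimension and the network problem with finite random rates have remained open. We settle them with one criterion.

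The method resembles the analysis of the gossip Kalman filter by Kar and Moura [1]. They follow tokens that travel on a random network, instead of the error at a fixed node. Once a token has collected observations of full rank, its error is reset to a fixed bound. Afterwards the error grows at most at the open-loop rate. Monotone comparison then turns stability into a question about a Markov chain alone. Our proof has three similar steps: traveling tokens, a reset, and a monotone comparison. In [1] a token carries a whole filter state and moves at random, which suffices for stochastic boundedness. Our tokens carry finitely many bits, so the rank condition becomes a system of counting inequalities. They must also be steered, since we need the exact moment threshold.

Several ingredients are borrowed. The routing is of backpressure type [13], [14]. Its exponential weights come from scheduling rules that optimize queue overflow exponents [15], [16]. Favoring the most uncertain mode appears in [17]. The tokens are bin indices in the sense of Slepian and Wolf [18]. The quantizer for unbounded noise is analyzed with a version of the functional of Nair and Evans [3], and the converse applies the entropy power argument of [3], [5], [7] to a cut. The new result is achievability. Its main step, Lemma 6, shows that one causal routing rule meets the bounds for all cuts and all sets of modes simultaneously.

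Subsection I-B fixes notation. Section II states the problem and introduces the tokens. Section III states and discusses the main results. Section IV defines the routing rule through an auxiliary sequence, and Section V bounds that sequence. Section VI proves the main results and Section VII concludes. Appendix A recalls three standard facts. Appendix B proves the reset lemma.

### B. Notation and Preliminaries

Logarithms and differential entropies $h(\cdot)$ are in base two, and $\ln$ is the natural logarithm. We write $\operatorname{frac}$ for the fractional part and $x_+=\max(x,0)$. Constants $c,C$ may change from line to line and never depend on time. A set function $f$ is *supermodular* if $f(J\cup J')+f(J\cap J')\ge f(J)+f(J')$.

Let $\{\theta_t\}$ be a Markov chain on a finite set with irreducible transition matrix $\Pi$. For a real function $f$ on that set, $\varrho(f)$ denotes the spectral radius of $\operatorname{diag}(2^{f})\Pi$. If the $\theta_t$ are i.i.d., then $\varrho(f)=\mathbb E\,2^{f(\theta_t)}$.

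## II. Stabilization over a Random Network

### A. Problem setup

**Signal/Observation Model.** Fix $p\ge2$. A plant with state $x_t\in\mathbb R^d$ is observed by the nodes $v\in V=\{1,\dots,N\}$:
$$
x_{t+1}=Ax_t+Bu_t+w_t,\qquad y^v_t=C_vx_t+\zeta^v_t .
$$
A node with $C_v=0$ is a pure relay. The input $u_t$ is chosen by a further node $0$, the controller, which has no sensor.

**Assumption S.1.** The pair $(A,B)$ is stabilizable.

**Assumption N.1.** The vectors $x_0,w_t,\zeta_t^v$ are mutually independent. Each $w_t$ has a density, and $\inf_t h(w_t)>-\infty$.

**Assumption N.2.** One of the following holds.

- (a) The vectors $x_0,w_t,\zeta^v_t$ are bounded by a deterministic constant.
- (b) Only one node has $C_v\ne0$, and these vectors have uniformly bounded moments of order $p(1+\nu)$ for some $\nu\in(0,1]$.

**Communication Model.** Directed links $e=(u,u')$ lead from nodes of $V$ to other nodes of $V\cup\{0\}$. In slot $t$, the sender offers a binary word to link $e$, and the first $R_e(\theta_t)\in\{0,\dots,M\}$ bits are delivered. The word may depend on the sender's outputs up to time $t$ and on everything it received earlier. The input $u_t$ may depend on everything the controller has received up to slot $t$.

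**Assumption C.1.** The chain $\{\theta_t\}$ is finite, irreducible, and independent of $x_0$ and the noises. Its initial law is arbitrary. All nodes learn $\theta_t$ at the end of slot $t$.

The system is *$p$-stabilizable* if some choice of coding, relaying and control maps gives $\sup_t\mathbb E|x_t|^p<\infty$.

*Remark 1.* The rates of different links may be correlated. The model includes packet erasures with acknowledgments, and gossip on random matchings as in [1] with messages of finite length.

**Cuts and Hidden Modes.** A *cut* is a set $U\subset V$. Its rate $R_U(\theta)$ is the sum of $R_e(\theta)$ over the links that leave $U$. Its *effective capacity* [19] at exponent $s>0$ is
$$
c_U(s)=-\frac1s\log\varrho(-sR_U).
$$
Let $\mathcal N_v$ be the unobservable subspace of $(A,C_v)$, and put
$$
\mathcal N(U)=\bigcap_{v\in V\setminus U}\mathcal N_v,\qquad \mathcal N(V)=\mathbb R^d .
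$$
This $A$-invariant subspace is the part of the state hidden from the controller's side of the cut. List the eigenvalues of $A$ on $\mathcal N(U)$ that have modulus at least one, with multiplicity, as $\lambda_1,\dots,\lambda_{n(U)}$. Order them by decreasing modulus, with conjugate pairs adjacent. Set
$$
H_k(U)=\sum_{i\le k}\log|\lambda_i|,\qquad 1\le k\le n(U).
$$
The plant is *collectively detectable* if $n(\emptyset)=0$.

### B. A Traveling Token Representation

Group the eigenvalues of $A$ of modulus at least one by their modulus. Group $g$ has modulus $2^{\gamma_g}$, real spectral subspace $E_g$, and restricted dynamics $A_g$. We assume there is at least one group, since otherwise $u_t=0$ stabilizes. Define
$$
d_g(J)=\dim\big(\mathcal N(J)\cap E_g\big),\qquad J\subset V .
$$
We have $\mathcal N(J\cap J')=\mathcal N(J)\cap\mathcal N(J')$ and $\mathcal N(J\cup J')\supset\mathcal N(J)+\mathcal N(J')$. Hence $d_g$ is nondecreasing and supermodular. Also $d_g(V)\ge1$, and collective detectability gives $d_g(\emptyset)=0$.

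Fix $\varepsilon>0$ and integers $\kappa\ge2$, $K\ge1$, $\tau\ge d$. Put $r_g=\gamma_g+\varepsilon$. At time $j\tau$, $j\ge1$, each node $v$ computes for each group a vector $a_{g,v,j}\in\mathbb Z^d$. From it the node obtains a list of $\kappa$-bit *tokens*
$$
\big\lfloor 2^\kappa\operatorname{frac}\langle\alpha_{g,v,i},a_{g,v,j}\rangle\big\rfloor,\qquad i=1,2,\dots,\tag{1}
$$
where the $\alpha_{g,v,i}\in\mathbb R^d$ are fixed. These lists, for all $v$, form *generation* $j$ of group $g$. Tokens of group $g$ with origin $v$ have *type* $(g,v)$.

The network carries one generation of each group at a time, in order. Every node of $V$ has a buffer of $K$ tokens for each type. Tokens move and are never copied. The origin keeps its own buffer full by drawing the next tokens from its list. Let $s_{g,v}$ be the number of current tokens of type $(g,v)$ delivered to the controller. The generation is *complete* when
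$$
(\kappa-1)\sum_{v\in J}s_{g,v}\ \ge\ d_g(J)\,r_g\tau\qquad\text{for all }J\subset V.\tag{2}
$$
The buffers and counters of the group are then emptied. If $j_g(t)$ generations have been completed by time $t$, the *age* of the group is
$$
D_g(t)=t-\tau j_g(t).
$$
A routing rule is *admissible* if the positions of all tokens are determined by the past of $\{\theta_t\}$. Under such a rule tokens need no headers, and the ages do not depend on the noises.

The next lemma says that completion resets the error, which then grows at most at the open-loop rate.

**Lemma 2.** *Assume C.1, N.2 and collective detectability. Fix $\varepsilon,\kappa,K$ and a feedback gain $\Phi$. For all sufficiently large $\tau$, the vectors $\alpha_{g,v,i}$ and the rules producing $a_{g,v,j}$ can be chosen with the following property. Under any admissible routing, the controller can form an estimate $\hat x_t$, apply $u_t=\Phi\hat x_t$, and obtain*
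$$
\mathbb E|x_t-\hat x_t|^p\le C\sum_g\mathbb E\,2^{p\,r_gD_g(t)} .
$$

The proof is in Appendix B. The lemma removes the plant from the problem, and it remains to keep the ages small.

## III. Main Results

**Theorem 3.** *Under S.1, N.1, N.2 and C.1, the system is $p$-stabilizable if and only if*
$$
H_k(U)<c_U(p/k)\qquad\text{for all }U\subset V\text{ and }1\le k\le n(U).\tag{3}
$$
*Condition (3) remains necessary if all nodes know the whole path $\{\theta_t\}$ in advance and the controller has unlimited links to them.*

Equivalently, (3) asks that each of the finitely many numbers
$$
\rho_{U,k}=\varrho\Big(\tfrac pk\big(H_k(U)-R_U\big)\Big)
$$
be less than one. Since $R_\emptyset=0$, the empty cut expresses collective detectability. The exponent $p/k$ arises because a shortage of bits shared by $k$ modes raises the logarithmic error of each by only $1/k$ of the shortage.

**Corollary 4.** *Consider one sensor, with $(A,C_1)$ detectable, joined to the controller by one link of rate $R$. Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $A$ of modulus at least one, in order of decreasing modulus. Under the assumptions of Theorem 3 with $p=2$, the plant is mean-square stabilizable if and only if*
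$$
\varrho\Big(\tfrac2k\big(\log|\lambda_1\cdots\lambda_k|-R\big)\Big)<1,\qquad k=1,\dots,n .
$$
*For i.i.d. rates this reads*
$$
\mathbb E\Big[\big(|\lambda_1\cdots\lambda_k|\,2^{-R}\big)^{2/k}\Big]<1,\qquad k=1,\dots,n.\tag{4}
$$

Inequalities (4) are the necessary conditions of [5]. The corollary shows that they suffice, with Jordan blocks, complex eigenvalues and unbounded noise allowed.

The improvement is strict already in dimension two. Let $A=\operatorname{diag}(1.8,\,1.25)$, and let $R$ equal $2$ with probability $3/4$ and $0$ otherwise. The left sides of (4) are $3.24\cdot\frac{19}{64}$ and $2.25\cdot\frac7{16}$, both below one. A fixed division $b_1+b_2=2$ of the bits, as in [5], requires $\lambda_i^2(\frac14+\frac34 4^{-b_i})<1$ for both modes. This forces $4^{-b_1}<0.079$ and $4^{-b_2}<0.52$, which contradicts $4^{-b_1-b_2}=1/16$.

*Remark 5.* For constant rates, $c_U=R_U$, and (3) takes the classical form of [2], [3], [11]. For i.i.d. erasures with packet size tending to infinity, $\rho_{U,k}$ tends to $2^{pH_k(U)/k}\,\mathbb P(R_U=0)$. This is largest at $k=1$, and gives the cut condition of [10]. Criterion (4) also holds for i.i.d. integer rates that are unbounded. The proof of necessity is unchanged, and sufficiency follows by truncating $R$ at a large $M$.

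## IV. The Auxiliary Sequence $\{F_n\}$: Routing and Comparison

Throughout this section the plant is collectively detectable.

### A. The routing rule

Divide time into *frames* of $T$ slots. During frame $n$, link $e$ can carry
$$
P_e(n)=\Big\lfloor\frac1\kappa\sum_{t=nT}^{(n+1)T-1}R_e(\theta_t)\Big\rfloor\le P:=\lceil MT/\kappa\rceil
$$
whole tokens. Let $P_U(n)$ be the sum of $P_e(n)$ over the links leaving $U$. Fix $\beta\in(0,1)$, $L>0$ and $K\ge NP$.

The following quantities are evaluated at the start of a frame. Group $g$ is *active* if its next generation is available, that is, if $D_g\ge\tau$. Let $b_u^{g,v}$ be the number of tokens of type $(g,v)$ at node $u$. Define the *levels*
$$
\varphi_u^{g,v}=b_u^{g,v}/K\quad(u\in V),\qquad \varphi_0^{g,v}=0 .
$$
For an active group, $\varphi_v^{g,v}=1$. We measure the progress of a type by
$$
Y_{g,v}=s_{g,v}+\sum_{u\in V\setminus\{v\}}\psi(b_u^{g,v}),\qquad \psi(b)=b-\frac{b^2}{2K}.
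$$
For each pair $(g,J)$ with $d_g(J)\ge1$, put
$$
X_{g,J}=r_gD_g-\frac{\beta(\kappa-1)}{d_g(J)}\sum_{v\in J}Y_{g,v}.
$$
The auxiliary variable is a smoothed maximum over these pairs,
$$
F=L\ln\sum_{g,J}e^{X_{g,J}/L},
$$
and $F_n$ denotes its value at the start of frame $n$. It defines the weights
$$
\mu_{g,J}=e^{(X_{g,J}-F)/L},\qquad \mu_g=\sum_J\mu_{g,J},\qquad \omega_{g,v}=\sum_{J\ni v}\frac{\mu_{g,J}}{d_g(J)} .
$$
Note that $\sum_g\mu_g=1$ and $0\le\omega_{g,v}\le1$.

**Rule.** Each link $(u,u')$ selects a type of an active group that maximizes $\omega_{g,v}(\varphi_u^{g,v}-\varphi_{u'}^{g,v})$. If $\varphi_u^{g,v}-\varphi_{u'}^{g,v}\ge NP/K$, node $u$ reserves $P$ tokens of that type for the link and sends their bits consecutively. Otherwise the link is idle. At the end of the frame, the tokens received in full move to $u'$, the origins refill, and (2) is tested.

Each node has at most $N$ outgoing and $N$ incoming links. The threshold therefore ensures that enough tokens are available and that no buffer overflows. An origin never receives its own type. With ties broken in a fixed order, the rule is admissible.

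### B. A pathwise comparison

Define
$$
G_n=\max_{U,m}\ \frac{T\sum_gm_gr_g-\beta(\kappa-1)P_U(n)}{\sum_gm_g},\tag{5}
$$
where $U\subset V$ and $m$ runs over the nonzero integer vectors with $0\le m_g\le d_g(U)$. This quantity depends only on the link rates in frame $n$.

**Lemma 6.** *Fix $\varepsilon,\kappa,\beta,T$. Take $K$ and $L$ sufficiently large, and then $\tau$ sufficiently large. There is a constant $C$ such that, for every sequence of link rates and all $n$ and $g$,*
$$
F_{n+1}\le\max\{F_n+G_n+3,\ C\},\qquad r_gD_g(nT)\le F_n+C .
$$

*Proof.* In this proof, $c$ denotes constants independent of $K$, $L$ and $\tau$. Let $\Delta$ denote the change during frame $n$, before the completion test. Levels and weights keep their values from the start of the frame.

*Step 1: linearization.* We have
$$
\psi(b+\Delta b)-\psi(b)=(1-b/K)\Delta b-(\Delta b)^2/(2K).
$$
The coefficient $1-\varphi$ is also correct at the origin, where it is $0$, and at the controller, where it is $1$. Therefore
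$$
\Delta Y_{g,v}\ge\sum_{e=(u,u')\text{ carrying }(g,v)}P_e(n)\,(\varphi_u^{g,v}-\varphi_{u'}^{g,v})-c/K.\tag{6}
$$
Moving one token changes $Y_{g,v}$ by at most one, so $|\Delta X_{g,J}|\le c$. Also $|G_n|\le c$. The gradient of $F$ is $(\mu_{g,J})$, and its second derivative along $\Delta X$ is at most $\max|\Delta X_{g,J}|^2/L$. Hence
$$
\Delta F\le T\sum_g\mu_gr_g-\beta(\kappa-1)\sum_{g,v}\omega_{g,v}\Delta Y_{g,v}+c/L.\tag{7}
$$

*Step 2: the rule produces cuts.* Let $\pi_u$ be the maximum of $\omega_{g,v}\varphi_u^{g,v}$ over the types of active groups, or $0$ if there are none. Then $0\le\pi_u\le1$ and $\pi_0=0$.

Consider the type that attains $\pi_u$. It shows that the maximum computed by link $(u,u')$ is at least $\pi_u-\pi_{u'}$. If the link is idle, that maximum is below $NP/K$. Put $U_\sigma=\{u\in V:\pi_u>\sigma\}$. By (6),
$$
\sum_{g,v}\omega_{g,v}\Delta Y_{g,v}\ \ge\ \sum_{e=(u,u')}P_e(n)(\pi_u-\pi_{u'})_+-\frac cK\ =\ \int_0^1P_{U_\sigma}(n)\,d\sigma-\frac cK.\tag{8}
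$$

*Step 3: these cuts hide enough modes.* Let $g$ be active. Since $\varphi_v^{g,v}=1$, we have $\pi_v\ge\omega_{g,v}$ for all $v$. The vector $(\omega_{g,v})_v$ is the combination of the indicators of the sets $J$ with coefficients $\mu_{g,J}/d_g(J)$. Monotonicity of $d_g$ and Fact A.2 give
$$
\int_0^1d_g(U_\sigma)\,d\sigma\ \ge\ \int_0^1d_g(\{v:\omega_{g,v}>\sigma\})\,d\sigma\ \ge\ \mu_g .
$$
By scaling $d_g(U_\sigma)$, we obtain real functions $m_g(\sigma)$ with
$$
0\le m_g(\sigma)\le d_g(U_\sigma),\qquad \int_0^1m_g(\sigma)\,d\sigma=\mu_g.
$$
For inactive groups put $m_g(\sigma)=0$.

By (5), the inequality
$$
\sum_gm_g(Tr_g-G_n)\le\beta(\kappa-1)P_U(n)
$$
holds at every integer point of the box $0\le m_g\le d_g(U)$, including $m=0$. It is linear in $m$, so it holds on the whole box. Apply it to $U_\sigma$ and $m(\sigma)$, and integrate:
$$
\sum_{g\text{ active}}\mu_g(Tr_g-G_n)\le\beta(\kappa-1)\int_0^1P_{U_\sigma}(n)\,d\sigma .
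$$
Together with (7) and (8), this gives
$$
\Delta F\le G_n+c\sum_{g\text{ inactive}}\mu_g+\frac cK+\frac cL .
$$
Choose $K$ and $L$ so that each of the last two terms is at most one. An inactive group has $X_{g,J}<r_g\tau$, so $\mu_{g,J}\le e^{(r_g\tau-F_n)/L}$. Hence there is a constant $F_*$ such that $\Delta F\le G_n+3$ whenever $F_n\ge F_*$. If $F_n<F_*$, then $F_n+\Delta F\le F_*+c$.

*Step 4: completions do not increase $F$.* Suppose group $g$ completes at the end of the frame. At the start of the frame, (2) failed for some $J_0$, which must have $d_g(J_0)\ge1$. During the frame at most $N^2P$ tokens were delivered. The buffers of the group hold at most $N^2K$ tokens. Put $C_1=\kappa N^2(P+K)$. Just before the test,
$$
X_{g,J_0}\ge r_gD_g-\beta r_g\tau-C_1.\tag{9}
$$
After the test, every $X_{g,J}$ equals $r_gD_g-r_g\tau$, where $D_g$ is still the age before the test. Take $\tau$ so large that
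$$
(1-\beta)\varepsilon\tau\ge C_1+LN\ln2 .
$$
Each of the at most $2^N$ new terms $e^{X_{g,J}/L}$ is then at most $2^{-N}$ times the old term for $J_0$. So $F$ does not increase, and the first assertion follows.

Finally, at the start of any frame, (2) fails for some $J_0$, so (9) holds there too. Since $X_{g,J_0}\le F_n$, the second assertion follows. ∎

## V. Asymptotics of $\{F_n\}$

By Lemma 6, $Z_n=2^{pF_n}$ satisfies
$$
Z_{n+1}\le 2^{p(G_n+3)}Z_n+C.\tag{10}
$$
The right side is an order-preserving, sublinear random map of $Z_n$, driven by the Markov chain alone. It plays the role that the switched Riccati map has in [1].

**Lemma 7.** *Under C.1 and (3), the parameters $\varepsilon,\kappa,\beta,T,K,L$ can be chosen so that, for all sufficiently large $\tau$ and every group $g$,*
$$
\sup_t\mathbb E\,2^{p\,r_gD_g(t)}<\infty .
$$

*Proof.* Let $\rho_*=\max_{U,k}\rho_{U,k}<1$. Choose $\varepsilon$ with $2^{2p\varepsilon}\rho_*<1$. Then choose $\kappa$ and $\beta$ with
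$$
\big(1-\beta(1-1/\kappa)\big)N^2M\le\varepsilon .
$$
Let $S_U(n)$ be the sum of $R_U(\theta_t)$ over frame $n$. It is at most $N^2MT$. Rounding loses less than one token per link, so
$$
\beta(\kappa-1)P_U(n)\ge S_U(n)-\varepsilon T-\kappa N^2 .
$$
For a vector $m$ in (5), put $k=\sum_gm_g$. Then $k\le n(U)$ and $\sum_gm_gr_g\le H_k(U)+k\varepsilon$. Hence
$$
G_n\le2\varepsilon T+\kappa N^2+\max_{U,k}\frac{TH_k(U)-S_U(n)}k .
$$
Bound the exponential of the maximum by the sum of the exponentials. Fact A.1 then gives
$$
\mathbb E\big[2^{p(G_n+3)}\,\big|\,\theta_0,\dots,\theta_{nT-1}\big]\le C\,(2^{2p\varepsilon}\rho_*)^T,
$$
with $C$ independent of $T$. Choose $T$ so that the right side is at most $1/2$. Then choose $K$, $L$ and $\tau$ as in Lemma 6.

The variable $Z_n$ is a function of $\theta_0,\dots,\theta_{nT-1}$. So (10) yields $\mathbb EZ_{n+1}\le\frac12\mathbb EZ_n+C$. As $Z_0$ is deterministic, $\sup_n\mathbb EZ_n<\infty$. The second assertion of Lemma 6 finishes the proof, since an age increases by at most $T$ within a frame. ∎

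## VI. Proofs of Main Results

### A. Proof of Theorem 3

*Sufficiency.* Assume (3). The empty cut gives collective detectability. Choose $\Phi$ with $A+B\Phi$ stable. Take the parameters from Lemma 7, with $\tau$ also large enough for Lemma 2. The two lemmas give $\sup_t\mathbb E|x_t-\hat x_t|^p<\infty$. The closed loop is
$$
x_{t+1}=(A+B\Phi)x_t+B\Phi(\hat x_t-x_t)+w_t,
$$
so Minkowski's inequality gives $\sup_t\mathbb E|x_t|^p<\infty$.

*Necessity.* Suppose the system is $p$-stabilizable. Fix $U$ and $k\le n(U)$.

First assume that $\lambda_1,\dots,\lambda_k$ does not split a conjugate pair. The real Schur form provides orthonormal coordinates $x=(x',z,x'')$ with these properties:

- $\mathcal N(U)=\{x''=0\}$ and $z\in\mathbb R^k$;
- $A$ is block upper triangular;
- its middle diagonal block $A_z$ has eigenvalues $\lambda_1,\dots,\lambda_k$.

Split $w_t=(w_t',w_t^z,w_t'')$ accordingly. Condition on the whole path $\theta=\{\theta_t\}$.

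Let $q_t$ be the bits that leave $U$ in slot $t$. They take at most $2^{R_U(\theta_t)}$ values. Let $\mathcal I_t$ consist of $x_0''$, all measurement noises, and $(q_s,w_s'')$ for $s<t$. The outputs of nodes outside $U$ depend on the state only through $x''$. By induction, $(\mathcal I_t,q_t)$ determines $x_t''$, everything known outside $U$ in slot $t$, and $u_t$. This remains true with unlimited links out of the controller. Thus
$$
z_{t+1}=A_zz_t+w_t^z+\text{a function of }(\mathcal I_t,q_t).
$$
We use three observations. First, $(z_t,\mathcal I_t,q_t)$ is independent of $w_t$. Second,
$$
h(A_zz_t\mid\mathcal I_t,q_t)\ge h(z_t\mid\mathcal I_t)+H_k(U)-R_U(\theta_t).
$$
Third, by N.1 and the bounded second moments of the noise,
$$
h(w_t^z\mid w_t'')\ge h(w_t)-h(w_t')-h(w_t'')\ge-C.
$$
Put $W_t=2^{2h(z_t\mid\mathcal I_t)/k}$. Fact A.3 gives, with $c>0$,
$$
W_{t+1}\ge2^{2(H_k(U)-R_U(\theta_t))/k}\,W_t+c .
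$$
The Gaussian law maximizes entropy, so $\mathbb E[|x_t|^2\mid\theta]\ge cW_t$. Since $p\ge2$, Jensen's inequality and the superadditivity of $x\mapsto x^{p/2}$ yield
$$
\mathbb E\big[|x_t|^p\,\big|\,\theta\big]\ge c\sum_{s=1}^t\ \prod_{i=s}^{t-1}2^{p(H_k(U)-R_U(\theta_i))/k}.
$$
By Fact A.1, $\mathbb E|x_t|^p\ge c\sum_{i=0}^{t-1}\rho_{U,k}^{\,i}$. Boundedness forces $\rho_{U,k}<1$.

Now suppose that $\lambda_k,\lambda_{k+1}$ is a conjugate pair, of modulus $2^\gamma$. The number $b=H_i(U)-i\gamma$ is the same for $i=k-1,k,k+1$, where $H_0=0$. For those of these $i$ that are positive,
$$
\log\rho_{U,i}=p\gamma+\log\varrho\big(\tfrac pi(b-R_U)\big).
$$
By Fact A.1, the right side is convex in $1/i$. If $k>1$, this gives $\rho_{U,k}\le\max(\rho_{U,k-1},\rho_{U,k+1})<1$. If $k=1$, then $b=0$, and $R_U\ge0$ gives $\rho_{U,1}\le\rho_{U,2}<1$. ∎

### B. Proof of Corollary 4

Apply Theorem 3 with $N=1$ and $p=2$. The empty cut imposes nothing, because $(A,C_1)$ is detectable. The cut $U=\{1\}$ has $\mathcal N(U)=\mathbb R^d$ and $R_U=R$. ∎

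## VII. Concluding Remarks

Moment stabilizability over a Markov network is decided by one spectral radius for each cut and each number of hidden modes. In particular, the known necessary conditions for a vector plant over one random-rate link are exact. The plant enters the proof of sufficiency only through the reset lemma. The rest concerns tokens and a scalar monotone recursion.

Two cases lie outside Theorem 3. For several sensors with unbounded noise, the proof of necessity still applies, but we have not proved sufficiency. The routing rule also uses the past rates of all links. This is the usual acknowledgment assumption for one link, but in a network it is global information. We do not know whether (3) remains sufficient when each node sees only its own links.

## Appendix A. Standard Facts

**Fact A.1.** For each $f$ there is a constant $C$ such that, for all $s$ and $n$,
$$
C^{-1}\varrho(f)^n\le\mathbb E\big[2^{f(\theta_s)+\dots+f(\theta_{s+n-1})}\,\big|\,\theta_s\big]\le C\varrho(f)^n .
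$$
Indeed, the expectation is an entry of $(\operatorname{diag}(2^f)\Pi)^n\mathbf 1$, and $\mathbf 1$ lies between two positive multiples of the Perron vector. It follows that $\log\varrho(f)$ is nondecreasing in $f$ and, by Hölder's inequality, convex in $f$.

**Fact A.2** (Lovász [20]). Let $f$ be supermodular on the subsets of $V$, with $f(\emptyset)=0$. Then
$$
\hat f(\omega)=\int_0^\infty f(\{v:\omega_v>\sigma\})\,d\sigma
$$
is concave and positively homogeneous on $\mathbb R_+^V$. Hence $\hat f(\sum_Jc_J\mathbf 1_J)\ge\sum_Jc_Jf(J)$ whenever all $c_J\ge0$.

**Fact A.3.** Let $\xi_1,\xi_2\in\mathbb R^k$ have finite second moments, and let the pairs $(\xi_1,\eta_1)$ and $(\xi_2,\eta_2)$ be independent. Then
$$
2^{2h(\xi_1+\xi_2\mid\eta_1,\eta_2)/k}\ge2^{2h(\xi_1\mid\eta_1)/k}+2^{2h(\xi_2\mid\eta_2)/k}.
$$
This follows from the entropy power inequality [21] for fixed $(\eta_1,\eta_2)$, together with Jensen's inequality for the convex function $\log(2^a+2^b)$.

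## Appendix B. Proofs in Section II

The *support* of $\delta=(\delta_v)_{v\in V}\in(\mathbb Z^d)^N$ is the set of $v$ with $\delta_v\ne0$. We first show that a complete generation distinguishes all the alternatives that matter.

**Lemma 8.** *Fix $g,\varepsilon,\kappa,K$. For each $\tau$, let $\mathcal D\subset(\mathbb Z^d)^N$ have at most $C_0\,2^{d_g(J)(\gamma_g+\varepsilon/2)\tau}$ elements with support $J$, for every $J$, where $C_0$ is independent of $\tau$. For all large $\tau$, the vectors $\alpha_{g,v,i}$ can be chosen with the following property. If $a-a'\in\mathcal D$, and $a$ and $a'$ give the same values to all delivered tokens of a complete generation, then the support $J$ of $a-a'$ has $d_g(J)=0$.*

*Proof.* Let $S=\lceil d\,r_g\tau\rceil$. The counts $s'_v=\min(s_{g,v},S)$ still satisfy (2), because $d_g\le d$. At most $NK$ tokens of a type have been drawn and not delivered. So the delivered indices from $v$ include a set $I_v$ obtained from $\{1,\dots,s_v'\}$ by deleting at most $NK$ elements. There are at most $(S+1)^{N(NK+1)}$ such families $(I_v)_v$.

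Choose the $\alpha_{g,v,i}$, $i\le S$, independently and uniformly in $[0,1)^d$, and the others arbitrarily. If two integer vectors with difference $\delta_v$ give the same token (1), then $\langle\alpha_{g,v,i},\delta_v\rangle$ is within $2^{-\kappa}$ of an integer. For $\delta_v\ne0$, this event has probability $2^{-(\kappa-1)}$.

Fix a family $(I_v)_v$ and an element $\delta\in\mathcal D$ whose support $J$ has $d_g(J)\ge1$. By (2), the probability that the event occurs for all $v\in J$ and $i\in I_v$ is at most
$$
2^{\kappa N^2K-d_g(J)r_g\tau}.
$$
The sum over all families and all such $\delta$ is at most $C\tau^{N(NK+1)}2^{-\varepsilon\tau/2}$. This is less than one for large $\tau$, so some choice avoids all these events. ∎

**Proof of Lemma 2.** Write
$$
x_t=\bar x_t+\sum_{s<t}A^{t-1-s}Bu_s .
$$
The controller knows the sum, so it only needs to estimate the uncontrolled state $\bar x_t$. The stable spectral component of $\bar x_t$ has bounded $p$th moment and is estimated by zero. Fix a group $g$. Let $z_t$ be the component of $\bar x_t$ in $E_g$, and put $t_j=j\tau-d$. We construct estimates $\hat z_j$, available once generation $j$ is complete, such that
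$$
\mathbb E\big[|z_{t_j}-\hat z_j|^p\,\big|\,\theta\big]\le C\qquad\text{for all }j.\tag{11}
$$

Let $Q_v$ be the orthogonal projection with kernel $\mathcal N_v$. The spectral projection onto $E_g$ maps $\mathcal N_v$ into itself. Its composition with $Q_v$ therefore vanishes on $\mathcal N_v$, and so factors through the observability matrix of $(A,C_v)$. From its outputs at times $t_j,\dots,j\tau-1$, node $v$ can thus compute
$$
Q_vz_{t_j}+o_{v,j}+n_{v,j}.\tag{12}
$$
Here $o_{v,j}$ is a linear function of past inputs, known to the controller. The term $n_{v,j}$ is a fixed linear function of the noises in these $d$ slots.

*Case N.2(a).* Let $a_{g,v,j}$ be (12) rounded down in each coordinate. Then
$$
|a_{g,v,j}-Q_vz_{t_j}-o_{v,j}|\le c_0,
$$
with $c_0$ independent of $\tau$. On $E_g$, the map $z\mapsto(Q_vz)_{v\notin J}$ has kernel $\mathcal N(J)\cap E_g$. So there is a constant $c_1$, independent of $\tau$, such that for $z\in E_g$ and every $J$,
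$$
|Q_vz|\le2c_0\ \text{ for all }v\notin J\quad\Longrightarrow\quad\operatorname{dist}\big(z,\mathcal N(J)\cap E_g\big)\le c_1.\tag{13}
$$
We show by induction that $|z_{t_j}-\hat z_j|\le c_1$. Put $\hat z_0=0$. The induction hypothesis, or the bound on $x_0$ when $j=1$, gives
$$
|z_{t_j}-A_g^\tau\hat z_{j-1}|\le\Lambda:=C\,2^{(\gamma_g+\varepsilon/2)\tau},
$$
with $C\ge1$ independent of $\tau$.

The controller selects a pair $(\hat z_j,a')$ satisfying three requirements:

- $\hat z_j\in E_g$ lies within $\Lambda$ of $A_g^\tau\hat z_{j-1}$;
- $a'$ is an integer tuple with $|a'_v-Q_v\hat z_j-o_{v,j}|\le c_0$ for all $v$;
- $a'$ agrees with all delivered tokens.

The true pair qualifies, so such a pair exists. The true tuple and $a'$ differ by an element of
$$
\mathcal D=\{\delta:\ \text{some }z\in E_g\text{ has }|z|\le2\Lambda\text{ and }|\delta_v-Q_vz|\le2c_0\text{ for all }v\}.
$$
By (13), the elements of $\mathcal D$ with support $J$ lie within a bounded distance of a ball of radius $C\Lambda$ in a subspace of dimension $d_g(J)$. There are at most $C\Lambda^{d_g(J)}$ of them. By Lemma 8, the support $J$ of the difference has $d_g(J)=0$. Applying (13) to $z_{t_j}-\hat z_j$ completes the induction, and (11) follows.

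*Case N.2(b).* Let $v$ be the sensor and put $k=\dim E_g$. By detectability, $Q_v$ is injective on $E_g$. Moreover $d_g(J)=k$ if $v\in J$, and $d_g(J)=0$ otherwise.

We will see that the controller recovers the sensor's symbols exactly. By induction on time, the sensor can then compute all past inputs and remove $o_{v,j}$ from (12). It obtains $\xi_j\in E_g$ such that $\xi_j-z_{t_j}$ and $\eta_j=\xi_j-A_g^\tau\xi_{j-1}$, $j\ge2$, have moments of order $p(1+\nu)$ bounded in $j$. These vectors do not depend on $\theta$.

Identify $E_g$ with $\mathbb R^k$ under the maximum norm. Put
$$
\Lambda=\max(1,\|A_g^\tau\|)\le C\,2^{(\gamma_g+\varepsilon/4)\tau}.
$$
Let $i_*=O(\tau)$ be the least integer with $2^{i_*\nu}\ge4\Lambda^{1+\nu}$. Start with $\hat z_0=0$ and scale $\ell_1=1$. Define
$$
e_j=\xi_j-A_g^\tau\hat z_{j-1},\qquad \Psi_j=\max\big(\ell_j,\ |e_j|^{1+\nu}\ell_j^{-\nu}\big)\ge|e_j| .
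$$
Then $e_{j+1}=A_g^\tau(\xi_j-\hat z_j)+\eta_{j+1}$. There are two cases.

1. Suppose $|e_j|\le2^{i_*}\ell_j$. Let $i\ge0$ be least with $|e_j|\le\ell:=2^i\ell_j$, so that $\ell\le2\Psi_j$. Divide $[-\ell,\ell]^k$ into $\lceil16\Lambda\rceil^k$ equal cubes. The symbol consists of $i$ and a cube containing $e_j$. Let $\hat z_j$ be $A_g^\tau\hat z_{j-1}$ plus the center of that cube, and put $\ell_{j+1}=\max(1,\ell/16)$. Then $|e_{j+1}|\le\ell_{j+1}+|\eta_{j+1}|$, and so
$$
\Psi_{j+1}\le2\ell_{j+1}+2|\eta_{j+1}|^{1+\nu}\le2+\tfrac14\Psi_j+2|\eta_{j+1}|^{1+\nu}.
$$

2. Suppose $|e_j|>2^{i_*}\ell_j$. The symbol signals an overflow. Put $\hat z_j=A_g^\tau\hat z_{j-1}$ and $\ell_{j+1}=2^{i_*}\ell_j$. Then $\ell_{j+1}\le2^{-i_*\nu}\Psi_j\le\frac14\Psi_j$, and
$$
|e_{j+1}|^{1+\nu}\ell_{j+1}^{-\nu}\le2\Lambda^{1+\nu}2^{-i_*\nu}\Psi_j+2|\eta_{j+1}|^{1+\nu}\le\tfrac12\Psi_j+2|\eta_{j+1}|^{1+\nu}.
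$$

In both cases, $\Psi_{j+1}\le\frac12\Psi_j+2+2|\eta_{j+1}|^{1+\nu}$ and $|\xi_j-\hat z_j|\le\Psi_j$. Minkowski's inequality bounds $\Psi_j$ in $L^p$, which gives (11).

The number of symbols is at most
$$
1+(i_*+1)\lceil16\Lambda\rceil^k\le C\,2^{k(\gamma_g+\varepsilon/2)\tau}.
$$
Store the index of the symbol in the first coordinate of $a_{g,v,j}$, and let all other nodes use the zero vector. Apply Lemma 8 to the set of differences of these tuples. A nonzero difference has support $\{v\}$, and $d_g(\{v\})\ge1$. So the controller recovers each symbol exactly, as claimed.

*Conclusion.* At time $t$, let $j=j_g(t)$. The controller estimates $z_t$ by $A_g^{t-t_j}\hat z_j$, or by zero if $j=0$. For $j\ge1$, the error is $A_g^{t-t_j}(z_{t_j}-\hat z_j)$ plus the response to the noise since time $t_j$. Here $t-t_j=D_g(t)+d$ is a function of $\theta$, and $\|A_g^n\|\le C2^{r_gn}$ with $r_g>0$. By (11) and Minkowski's inequality, the conditional $L^p$ norm of the error given $\theta$ is at most $C2^{r_gD_g(t)}$. The same bound holds for $j=0$. Summing over the groups and taking expectations proves the lemma. ∎
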